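\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}
\title{On the Equilibration of Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Krakow-Orsay algorithm generates graphs without tadpoles and multiple links by rewiring one link at a time. We prove that, for scale-free degree weights with any exponent and at any fixed mean degree, it equilibrates from every initial graph in a time polynomial in the number of nodes. The result includes the range $2<\beta<3$ and the condensed phase.
\end{abstract}

\section{Introduction}
This paper concerns the ensemble of uncorrelated networks introduced in refs.~\cite{bck,bk} and reviewed by Krzywicki \cite{krz}. A graph is weighted by a product of functions of its node degrees, and graphs are generated by Metropolis rewiring. A central conclusion of ref.~\cite{krz} is that the algorithm remains efficient when tadpoles and multiple links are forbidden, even if the degree distribution has a fat tail. The evidence for efficiency is numerical.

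Rigorous bounds have since been obtained for algorithms that keep the degrees fixed or nearly fixed (see Sec.~6). They leave open the main difficulty here, which is that the degrees themselves must equilibrate. Hubs have to form and dissolve, and the exclusion of degeneracies makes them interact strongly.

We prove a polynomial bound for the original algorithm. As far as we know, no method of sampling this ensemble was previously proved to be polynomial for $2<\beta<3$. Sec.~2 states the result and reduces it to an inequality for degree sequences. Sec.~3 removes oversized hubs. Sec.~4 computes the interaction of the remaining ones, and Sec.~5 connects the sequences so obtained.

\section{Rewiring of non-degenerate graphs}
\subsection{Formulation of the problem}
Consider labeled non-degenerate (simple) graphs with $N$ nodes and $L$ links, and put $M=2L$. A graph with degrees $d_1,\dots,d_N$ has probability
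\begin{equation}
\mu(G)\propto\prod_{i=1}^N d_i!\,p_{d_i}.
\end{equation}
As in ref.~\cite{krz}, $p_0=0$. We assume that $p_n>0$ for $n\ge1$ and that
\begin{equation}
p_m\le C_0\,p_n\qquad\text{whenever }n/2\le m\le 2n. \label{doub}
\end{equation}
This holds whenever $p_n\asymp n^{-\beta}$. When $p$ is summable we normalize it and write $\langle n\rangle=\sum np_n$.

In one step of the algorithm, distinct nodes $j,k$ and a neighbor $i$ of $j$ are drawn uniformly. If $k$ is neither $i$ nor a neighbor of $i$, the link $ij$ is replaced by $ik$ with probability
\[
\min\Bigl(1,\frac{p_{d_k+1}\,p_{d_j-1}}{p_{d_k}\,p_{d_j}}\Bigr).
\]
The process is reversible with respect to $\mu$. Let $\tau(\varepsilon)$ be the number of steps after which its law is within total variation distance $\varepsilon$ of $\mu$, for every initial graph without isolated nodes.

\begin{theorem}
Assume \eqref{doub}, fix $\delta>0$ and $r>1$, and let $1+\delta\le M/N\le r$. There is a constant $C=C(p,\delta,r)$ such that, for large $N$ and $0<\varepsilon<1$,
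\[
\tau(\varepsilon)\le N^C\ln(2/\varepsilon)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\inf_{n\ge1} n^3p_n>0$;
\item[(b)] $\sum n^{2+\delta}p_n<\infty$, and either $M\le N\langle n\rangle$ or $M\ge N\langle n\rangle+N^{1/2+\delta}$.
\end{itemize}
Under \eqref{doub} alone, $\tau(\varepsilon)\le\exp(C\ln^{63}N)\ln(2/\varepsilon)$.
\end{theorem}

For $p_n\asymp n^{-\beta}$, case (a) applies to $\beta\le3$ and case (b) to $\beta>3$. Hence the time is polynomial for every $\beta$ when $L=\lfloor\rho N/2\rfloor$ with any fixed $\rho>1$. This includes the density $\rho=\langle n\rangle$ prescribed in ref.~\cite{krz}.

Below, $N$ is large and $c,C$ are positive constants that may change from line to line. We write $X\preceq Y$ for $X\le N^CY$. By \eqref{doub}, $1\preceq p_n\preceq1$ for $1\le n<N$.

\subsection{A few words on degree sequences}
Let $\Omega$ be the set of sequences in $\{1,\dots,N-1\}^N$ with sum $M$, and let $g(d)$ count the graphs with degrees $d$. The law of the degrees is
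\begin{equation}
\pi(d)=\frac{b(d)S(d)}{Z},\qquad b(d)=\prod_ip_{d_i},\qquad S(d)=\frac{g(d)\prod_id_i!}{(M-1)!!}.
\end{equation}
Here $b$ is the balls-in-boxes weight \cite{bbj}, and $S$ is the probability that a uniform pairing of the $M$ half-links is non-degenerate. We use the notation
\[
\Delta=\max_id_i,\qquad x_i=\frac{d_i}{\sqrt M},\qquad x=\max_ix_i,\qquad \nu=\sum_ix_i^2 ,
\]
with primes, bars and stars for other sequences. Note that $1\le\nu\le\Delta$ on $\Omega$. A node is \emph{low} if its degree is at most $2r$. At least $N/2$ nodes are low.

A \emph{transfer} $d\to d^*$ moves one unit of degree from a node $i$ to a node $j$ with $d_j<d_i$. To find its effect we group graphs into \emph{classes}, as in ref.~\cite{cbs}. A class specifies the graph $G_0$ induced on the other nodes, the presence or absence of $ij$, and the number $m_v\in\{0,1,2\}$ of links from each other node $v$ to $\{i,j\}$. Put $V_1=\{v:m_v=1\}$. Let $q$ be the number of nodes with $m_v=2$, plus one if $ij$ is present.

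\begin{lemma}\label{Ltr}
If $S(d)>0$, then $S(d^*)>0$ and
\[
\frac{S(d)}{S(d^*)}\le1-\Bigl(\frac1{d_j^*}-\frac1{d_i}\Bigr)\E q\le1,
\]
where the average is over uniform graphs with degrees $d^*$.
\end{lemma}
\begin{proof}
A class with $|V_1|=d_i+d_j-2q$ and the correct degrees at the other nodes contains $\binom{|V_1|}{d_j-q}$ graphs with degrees $d$ and $\binom{|V_1|}{d_j^*-q}$ with degrees $d^*$. The second number is positive if the first is, and their ratio is $(d_j^*-q)/(d_i-q)$. Thus $S(d)/S(d^*)=\E[(1-q/d_j^*)/(1-q/d_i)]$. Since $d_j^*\le d_i$, the bound follows.
\end{proof}

\subsection{Elimination of the links}
Write $d\sim d'$ if the sequences differ in at most $k_0$ places. Unless stated otherwise, $k_0$ is a sufficiently large constant. Put
\[
\cD(\varphi)=\sum_{d\sim d'}\min\{\pi(d),\pi(d')\}\,[\varphi(d)-\varphi(d')]^2 .
\]
A \emph{switch} replaces two disjoint links by two absent links that pair the same four nodes. We use Theorem 1.1 of the recent preprint \cite{sw}: for every degree sequence with more than one realization, the lazy chain that proposes a uniformly chosen switch has spectral gap at least $[24N^2\binom N4]^{-1}$. The next lemma is a decomposition argument of a standard type \cite{jstv}.

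\begin{lemma}\label{Lred}
Let $k_0\ge2$ and $\Theta\ge1$ be arbitrary. If $\Var_\pi\varphi\le\Theta\,\cD(\varphi)$ for all $\varphi$, then $\tau(\varepsilon)\le N^{Ck_0}\Theta\ln(2/\varepsilon)$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the Dirichlet form of the algorithm. For a function $F$ on graphs put $\varphi(d)=\E[F|d]$, so that $\Var_\mu F=\E\Var(F|d)+\Var_\pi\varphi$. Every allowed rewiring has probability at least $N^{-C}$ and changes $\mu$ by a factor at most $N^C$.

If one of its four nodes has degree at least 2, a switch consists of two rewirings, the first of which takes a link end from that node. Otherwise we first lend that node a link end from a node of degree at least 2, and return it afterwards. Each rewiring is used by polynomially many switches. The gap quoted above therefore gives $\E\Var(F|d)\preceq\mathcal E(F)$.

For a transfer $d\to d^*$, every graph $G$ with degrees $d$ can be rewired into a graph $G^*$ with degrees $d^*$, and $G\mapsto G^*$ is at most $N$-to-one. We have
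\[
\varphi(d)-\varphi(d^*)=\E[F(G)-F(G^*)\,|\,d]+\E[F(G^*)-\varphi(d^*)\,|\,d].
\]
As $\mu(G)\preceq\mu(G^*)$, summing over transfers gives
\[
\sum\pi(d)[\varphi(d)-\varphi(d^*)]^2\preceq\mathcal E(F)+\E\Var(F|d)\preceq\mathcal E(F).
\]
If $d\sim d'$, polynomially many transfers among the places where they differ bring both to one sequence, whose entries there differ by at most one. By Lemma~\ref{Ltr}, $\pi$ stays above $N^{-Ck_0}$ times its initial value along each route. Each transfer serves at most $N^{Ck_0}$ pairs, so $\cD(\varphi)\le N^{Ck_0}\mathcal E(F)$.

The spectral gap is thus at least $N^{-Ck_0}/\Theta$. The holding probability is at least $1/N$, and $\ln(1/\min\mu)\preceq1$. The usual spectral bound on the mixing time \cite{lp} finishes the proof.
\end{proof}

\section{Oversized hubs}
\subsection{The gain from splitting a hub}
Put $K=\lceil40r\rceil+4$, $\lambda_v=\Delta d_v/M$ and $\Gamma=\sum_v\min(1,\lambda_v^2)$. Since $\Delta/M\le\lambda_v\le x^2$ and $\sum_v\lambda_v=\Delta$,
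\begin{equation}
\frac{x^2}r\le\Gamma\le\min(\Delta,x^2\nu),\qquad
\Gamma=x^2\nu\ \text{ if }x\le1,\qquad \nu\le r\Gamma^2\ \text{ if }x\ge1. \label{gam}
\end{equation}
The following estimate uses the switching method \cite{mck}. It needs no upper bound on $\Delta$.

\begin{lemma}\label{Lsplit}
Fix $\epsilon>0$. Suppose that $S(d)>0$, that $\Gamma\ge1$, and that at least $\epsilon N$ nodes have degree at least $K$. Obtain $d^*$ by moving $k\in[\Delta/4,\Delta/3]$ units from a node $i$ of degree $\Delta$ to a low node $j$. Then $S(d)\le Ce^{-c\Gamma}S(d^*)$.
\end{lemma}
\begin{proof}
Here $\Delta$ is large, because $\Delta^3\ge Mx^2\nu\ge M$. Consider a uniform graph with the degrees reached after $k'\in[\Delta/8,\Delta/4]$ transfers. For these transfers the coefficient of $\E q$ in Lemma~\ref{Ltr} is at least $2/\Delta$. It suffices to show that $\E q\ge c\Gamma-C$.

Let $\mathcal B$ be the event $q\le\Delta/(16r)$. If its probability is below $1/2$, the claim follows from $\Gamma\le\Delta$, so assume otherwise. On $\mathcal B$ we have $|V_1|\ge(1-\frac1{8r})\Delta$. Fix $v\ne i,j$ with $d_v\ge K$, and a nonempty class in $\mathcal B$ with $m_v\le1$. We raise $m_v$ by one, lower $m_w$ to zero for another node $w\in V_1$, and repair the degrees by changing $G_0$.

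\emph{Suppose $\Delta\ge N/10$.} At most $20r$ nodes have degree above $\Delta/2$. So $v$ has at least $d_v/2$ neighbors $u$ in $G_0$ with $d_u\le\Delta/2$. For each of them, at least $\Delta/4$ nodes $w\in V_1$ are distinct from $u$ and not adjacent to it. Replace $vu$ by $wu$. There are at least $d_v\Delta/8$ such operations, and a class is reached by at most $M$ of them.

\emph{Suppose $\Delta<N/10$.} Take any neighbor $u$ of $v$ in $G_0$. Let $Y$ consist of the nodes neither equal nor adjacent to any of $i,j,u,v$. Then $|Y|\ge N/2$, so there are at least $N/2$ oriented links $lu'$ with $l\in Y$. Discard those for which $u'$ has fewer than $d_{u'}/(4r)$ neighbors in $Y$. At most $M/(4r)\le N/4$ are discarded. For each remaining link, the number of nodes $w\in V_1\setminus\{u,v,u'\}$ not adjacent to $u'$ is at least
\[
|V_1|-\Bigl(1-\frac1{4r}\Bigr)\Delta-3\ge\frac{\Delta}{10r},
\]
because $Y$ and $V_1$ are disjoint. Replace $vu,lu'$ by $lu,wu'$. There are at least $cd_vN\Delta$ such operations, and a class is reached by at most $M^2$ of them.

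In both cases the ratio of the two counts is at least $c\lambda_v$. If $m_v$ goes from 0 to 1, then $q$ and the size of the class do not change. If it goes from 1 to 2, the size is multiplied by $aa'/[(a+a')(a+a'-1)]\ge c$, where $a,a'\in[\Delta/16,\Delta]$ are the numbers of neighbors of $i$ and $j$ in $V_1$.

Let $P_0,P_1,P_2$ be the probabilities of $\mathcal B\cap\{m_v=0\}$, $\mathcal B\cap\{m_v=1\}$ and $\{m_v=2\}$. We have shown that $P_1\ge c\lambda_vP_0$ and $P_2\ge c\lambda_vP_1$. Since $P_0+P_1+P_2\ge1/2$, we get $P_2\ge c\min(1,\lambda_v^2)$. The nodes of degree at least $K$ supply the largest terms of $\Gamma$, and hence at least $\epsilon\Gamma$. Summing over $v\neq i,j$ proves the claim.
\end{proof}

\subsection{A flow towards tame sequences}
Let $x_0\le1/20$ be the absolute constant fixed at the end of Sec.~4. Define the \emph{tame} and the \emph{exceptional} sequences in $\Omega$ by
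\[
\cT=\{x^2\le x_0^2\,\nu^{-29/30}\},\qquad
\cX=\{\nu\le\ln^{31}N,\ x^2\le C_1\ln N\}.
\]
Since $\nu^2\le Mx^2$, tame sequences have $\nu\le M^{30/89}<M^{0.34}$.

\begin{lemma}\label{Lflow}
For a suitable constant $C_1$, all functions $\varphi$ and all numbers $a,s$,
\begin{align}
\Var_\pi\varphi&\preceq\cD(\varphi)+\sum_{d\in\cT\cup\cX}\pi(d)[\varphi(d)-a]^2,\label{fl1}\\
\pi(\nu\le s)&\preceq\pi\bigl(\{\nu\le s\}\cap(\cT\cup\cX)\bigr).\label{fl2}
\end{align}
In case (a) one may omit $\cX$. In general one may omit it if $k_0$ is taken of order $\ln^{62}N$ and factors $N^{Ck_0}$ are allowed.
\end{lemma}
\begin{proof}
We shall choose $\epsilon$ small, then $A$ large, then $\nu_0\ge6K$ large. Put $\Gamma_0=A\ln(2\nu)$ in case (a), and $\Gamma_0=A\ln N$ otherwise. Start from $d$ with law $\pi$. Apply the following rules as long as $\nu>\nu_0$ and one of them is applicable.
\begin{enumerate}
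\item Suppose fewer than $\epsilon N$ nodes have degree at least $K$. Choose $i$ among the nodes of degree at least $3K$, with probability proportional to $d_i^2$. Move $K$ units from $i$ to a uniform low node $j$.
\item Otherwise, if $\Gamma>\Gamma_0$, split the first node of maximal degree as in Lemma~\ref{Lsplit}, with $j$ and $k$ uniform.
\end{enumerate}
Let $P(d,d^*)$ be the probability of such a move. We claim that
\begin{equation}
\sum_d\pi(d)P(d,d^*)\le\pi(d^*). \label{in}
\end{equation}

In rule 1 the eligible nodes $i$ carry at least half of $\sum d_i^2$. Hence $P(d,d^*)\le C(x_i^*)^2/(\nu^*N)$. Also $\pi(d)\le C\pi(d^*)$, by \eqref{doub} and Lemma~\ref{Ltr}. These constants do not depend on $\epsilon$. Given $d^*$, there are at most $\epsilon N+1$ choices of $j$. So rule 1 contributes at most $\pi(d^*)/2$ if $\epsilon$ is small.

In rule 2, given $d^*,i,j$, there are at most $2r$ sequences $d$. For each of them Lemma~\ref{Lsplit} and \eqref{doub} give
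\begin{equation}
\frac{\pi(d)P(d,d^*)}{\pi(d^*)}\le\frac{Ce^{-c\Gamma}}{N\Delta\,p_\Delta}. \label{in2}
\end{equation}
If $\Gamma_0=A\ln N$, these ratios sum to at most $1/2$ for large $A$. In case (a), \eqref{in2} is at most $Cx^2(2\nu)^{-cA}$. Now $x_i^*,x_j^*\ge x/4$, $x^{-2}\le\nu$ and $\nu\ge\nu^*$. For $cA\ge3$ the ratio is therefore at most $C2^{-cA}(x_i^*x_j^*/\nu^*)^2$. The sum over $i,j$ is again at most $1/2$ for large $A$. This proves \eqref{in}.

Every move decreases $\sum d_i^2$, so the process stops at some $\hat d$ within $N^3$ moves. By \eqref{in} and induction, the probability of being at a given sequence after exactly $n$ moves is at most its $\pi$-weight. Also $\pi(d)P(d,d^*)\le\min\{\pi(d),\pi(d^*)\}$. With the Cauchy--Schwarz inequality this gives
\begin{equation}
\text{law of }\hat d\preceq\pi,\qquad \E[\varphi(d)-\varphi(\hat d)]^2\preceq\cD(\varphi),\qquad\nu(\hat d)\le\nu(d). \label{end}
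\end{equation}

Suppose that $\hat d$ has $\nu>\nu_0$, so that $\Gamma\le\Gamma_0$. In case (a), \eqref{gam} excludes $x\ge1$ for large $\nu_0$, and then $x^2\nu\le A\ln(2\nu)\le x_0^2\nu^{1/30}$. Thus $\hat d$ is tame. Otherwise \eqref{gam} gives $x^2\le rA\ln N$. If $\hat d$ is not tame, it also gives $\nu\le rA^2\ln^2N$ or $x_0^2\nu^{1/30}\le A\ln N$. Thus $\hat d\in\cX$ with $C_1=rA$.

Suppose that $\hat d$ has $\nu\le\nu_0$, and put $T=x_0\sqrt{M/\nu_0}$. The nodes of degree above $T$ have total degree at most $(\nu_0/x_0)^2T$. Level them, by transfers, with $\lceil4(\nu_0/x_0)^2\rceil$ low nodes. The result has $\Delta\le T$ and is tame. Only a bounded number of entries change and $S$ does not decrease, so \eqref{end} remains true. This proves \eqref{fl1} and \eqref{fl2}. The same leveling with $\ln^{31}N$ in place of $\nu_0$ proves the last assertion.
\end{proof}

\section{The degeneracy problem}
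Fix a sequence $\bar d$ of positive integers, of arbitrary sum, and give node $i$ an ordered list of $\bar d_i$ half-links. A sequence $\xi\le\bar d$ uses the first $\xi_i$ of them. For a nonempty set $X$ of half-links, let $1_X(\xi)$ indicate that $\xi$ uses all of $X$. For an expansion $R=\sum_Xc_X1_X$, let $\|R\|$ be the smallest number such that
\[
\sum_{X\ni h}|c_X|\le\|R\|\,\bar d_i/M\qquad\text{for every node $i$ and half-link $h$ at $i$}.
\]
It follows that $\sum_X|c_X|\le\bar\nu\|R\|$, and that the sets touching a given node contribute at most $\bar x^2\|R\|$ to this sum. Moreover,
\begin{equation}
\|RR'\|\le2\bar\nu\|R\|\|R'\|,\qquad |R(\xi)-R(\xi')|\le\|R\|\sum_i\frac{\bar d_i|\xi_i-\xi_i'|}M. \label{norm}
\end{equation}

\begin{lemma}\label{Lexp}
Let $\bar x\le1/20$ and $1\le\bar\nu\le M^{0.35}$. There is an expansion $R$, depending only on $\bar d$ and $M$, whose sets touch at most 48 nodes each, such that for all $\xi\in\Omega$ with $\xi\le\bar d$,
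\begin{equation}
\ln S(\xi)=-\tfrac14\nu(\xi)^2+R(\xi)+O(\ln N). \label{lnS}
\end{equation}
It satisfies $\|R\|\le C(\bar x^2+M^{-1/10})\bar\nu$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
\emph{An integral representation.} A \emph{polymer} $\gamma$ is either a tadpole, with weight $\zeta_\gamma=-z$, or a pairing of $k\ge2$ half-links at one node with $k$ half-links at another, with weight $\zeta_\gamma=(-1)^{k-1}(k-1)!\,z^k$. Let $\Xi(z)=\sum_ka_kz^k$ be the sum of $\prod\zeta_\gamma$ over families of polymers made of half-links used by $\xi$, no two sharing a half-link.

Restrict this sum to the polymers inside a fixed complete pairing, and set $z=1$. The result is the indicator of non-degeneracy. For tadpoles this is inclusion-exclusion. For parallel links it follows by comparing coefficients in
\[
\exp\Bigl(t+\sum_{k\ge2}(-1)^{k-1}t^k/k\Bigr)=1+t .
\]
A uniform pairing contains $k$ given disjoint pairs with probability $1/[M]_k$, where $[M]_k=(M-1)(M-3)\cdots(M-2k+1)$. This equals $\E\,\chi^{-2k}$ for a chi-squared variable $\chi^2$ with $M+1$ degrees of freedom. Hence
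\begin{equation}
S(\xi)=\E\,\Xi(1/\chi^2). \label{int}
\end{equation}

\emph{Cluster expansion.} Let $|\gamma|$ count the half-links of $\gamma$. We use the Koteck\'y--Preiss theorem \cite{kp} in the following form. Suppose that $\sum_{\gamma\ni h}|\zeta_\gamma|e^{|\gamma|}\le1$ for every half-link $h$. Then $\Xi=\exp\sum\Phi(\mathcal C)$, where $\mathcal C$ runs over clusters, that is, multisets of polymers connected by shared half-links. Here $\Phi(\mathcal C)$ is the product of the weights times a real factor depending only on $\mathcal C$, and $\sum_{\mathcal C\ni\gamma}|\Phi(\mathcal C)|\le|\zeta_\gamma|e^{|\gamma|}$.

Consider all polymers on the half-links of $\bar d$. For $|z|\le10/M$ and $h$ at node $i$,
\[
\sum_{\gamma\ni h}|\zeta_\gamma|e^{|\gamma|}\le e^2|z|\bar d_i+\sum_j\sum_{k\ge2}\bar d_i^{\,k-1}\bar d_j^{\,k}(e^2|z|)^k\le\frac{C\bar d_i\bar\nu}M\le CM^{-0.15}.
\]
The criterion still holds after all weights are multiplied by $M^{1/10}$. As a function of $\xi$, $\ln\Xi$ is therefore an expansion of norm at most $C\bar\nu$. Its clusters of more than $n$ polymers have norm at most $CM^{-n/10}\bar\nu$. Those of more than 8 polymers contribute $O(M^{-0.8}\bar\nu^2)=o(1)$ in total.

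Put $\Lambda(u)=\ln\Xi(e^u/M)$ for $|u|\le1$. Since $e<10$, the same bounds hold for its first three derivatives. In particular all four functions are $O(\bar\nu^2)$. At $u=0$, the clusters consisting of one tadpole or one double link contribute
\[
-\frac{\nu(\xi)-1}2-\frac{(\nu(\xi)-1)^2}4+\frac1{M^2}\sum_i\binom{\xi_i}2^2 .
\]
The last term has norm at most $\bar x^2$. Single polymers with $k\ge3$ have norm at most $C\bar x^2\bar\nu$. So $\Lambda(0)$ has the form \eqref{lnS}, with sets touching at most 16 nodes.

\emph{Saddle point.} Set $\chi^2=Me^{-u}$ in \eqref{int}. We have $|a_k|\le(M/10)^ke^{C\bar\nu^2}$ and $[M]_k\ge(M/3)^k$ for $k\le M/2$. The region $|u|>1$ thus contributes, in absolute value, at most
\[
e^{C\bar\nu^2}\sum_{k\le M/2}(0.3)^k\,\mathrm{Prob}\bigl(\chi^2_{M+1-2k}\notin[M/e,eM]\bigr)\le e^{-cM},
\]
where the subscript is the number of degrees of freedom. To see the last bound, separate $k\le M/10$ from $k>M/10$. The region $|u|\le1$ contributes at least $\frac12e^{-C\bar\nu^2}$. There the logarithm of the integrand has derivative $O(M)$, so
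\[
\ln S=\max_{|u|\le1}\Psi(u)+O(\ln N),\qquad\Psi(u)=\Lambda(u)-\tfrac M2(u+e^{-u}-1).
\]
We have $\Psi''\le-cM$. At $u_0=2\Lambda'(0)/M$ we have $\Psi'(u_0)=O(\bar\nu^4/M)$. Taylor's formula gives
\[
\max\Psi=\Lambda+\frac{\Lambda'^2}M+\frac{2\Lambda'^2\Lambda''+\frac23\Lambda'^3}{M^2}+O\Bigl(\frac{\bar\nu^8}{M^3}\Bigr),
\]
with all functions taken at $u=0$. The error is $o(1)$, as is the effect of dropping clusters of more than 8 polymers. By \eqref{norm}, the two correction terms are then expansions of norm $O(\bar\nu^3/M)=O(M^{-0.3}\bar\nu)$, with sets touching at most 48 nodes.
\end{proof}

We now fix $x_0$ so small that $\bar x\le x_0$ implies $\|R\|\le\bar\nu/72$ for large $N$.

\section{Two replicas}
We connect two degree sequences by exchanging their entries, the second replica recording what the first has lost. This is the encoding idea of Jerrum and Sinclair \cite{js}. The exchanges must conserve $M$ and control $\nu$, and yet be nearly uniformly random.

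\subsection{Balanced interpolation}
The next lemma is a variant of the balanced almost uniform permutations of Morris and Sinclair \cite{ms}. We need exact balance, and obtain it by a different construction.

\begin{lemma}\label{Lbal}
Let $a_1,\dots,a_m\in\mathbb R^3$, with $m\le N$. There is a random walk in $[0,1]^m$ from $\mathbf 0$ to $\mathbf 1$, of at most $N^4$ steps, with the following properties.
\begin{itemize}
\item[(i)] Each step changes at most four coordinates.
\item[(ii)] Each visited point $y$ has at most four fractional coordinates, and $\sum y_\alpha a_\alpha=t\sum a_\alpha$ for some $t\in[0,1]$.
\item[(iii)] For each set $U$, the probability of visiting a point with $\{\alpha:y_\alpha=1\}=U$ is $\preceq\binom m{|U|}^{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the rows of a matrix $Q$ form a basis of the space spanned by $\mathbf 1$ and the three coordinate vectors of $(a_\alpha)$. Take independent $\omega_\alpha$ with $\mathrm{Prob}(\omega_\alpha<\theta)=e^\theta/(1+e^\theta)$. For $t\in[0,1]$, minimize $\omega\cdot y$ over $y\in[0,1]^m$ subject to $Qy=tQ\mathbf 1$.

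For each basis $B$ of columns of $Q$, let $\theta$ be the vector in the row space that agrees with $\omega$ on $B$. Almost surely $\theta_\alpha\ne\omega_\alpha$ outside $B$. Define $y^B(t)$ to be $1\{\omega_\alpha<\theta_\alpha\}$ outside $B$, and determine it on $B$ from the constraint. Since $\theta\cdot y$ is fixed by the constraint, $y^B(t)$ is the unique minimizer whenever it lies in the cube. By linear programming duality, for each $t$ this happens for some $B$. Thus $[0,1]$ is covered by at most $N^4$ closed intervals, on each of which only the $|B|\le4$ coordinates in one basis move. Follow the minimizer through successive intervals. This gives (i) and (ii).

We condition on $\max|\omega_\alpha|\le2\ln N$, which increases probabilities by a factor at most 2. Fix $U$ and $B$. The basis $B$ can produce $U$ only if, for some $t$, a feasible $y$ agrees with the indicator of $U$ outside $B$. Fix one such $(y,t)$, independently of $\omega$. Then $\theta\cdot y=t\,\theta\cdot\mathbf 1$. Given admissible $(\omega_\alpha)_{\alpha\in B}$, the required inequalities outside $B$ have unconditioned probability
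\[
\prod_{\alpha\notin B}\frac{e^{y_\alpha\theta_\alpha}}{1+e^{\theta_\alpha}}
=\prod_{\alpha\in B}e^{(t-y_\alpha)\omega_\alpha}\prod_{\alpha\notin B}\frac{e^{t\theta_\alpha}}{1+e^{\theta_\alpha}}
\le N^8e^{-(m-|B|)H(t)},
\]
where $H(t)=-t\ln t-(1-t)\ln(1-t)$. Finally, $|tm-|U||\le4$ gives $\binom m{|U|}\le e^{mH(|U|/m)}\preceq e^{mH(t)}$. Summing over $B$ proves (iii).
\end{proof}

\subsection{The exchange inequality}
Take $d,d'\in\Omega$ and put $\bar d_i=\max(d_i,d_i')$. Let $\cP$ be a partition of the nodes into \emph{blocks} of size at most 500. Apply Lemma~\ref{Lbal} to the blocks, with
\[
a_\alpha=\sum_{i\in\alpha}(d_i'-d_i,\ d_i^2,\ d_i'^2).
\]
At a visited point $y$, the numbers $d_i+y_\alpha(d_i'-d_i)$, where $i\in\alpha$, have sum $M$. This real vector is an average of integer roundings $\xi$ with the same sum. Put $\eta=d+d'-\xi$. Each $\eta_i$ lies between $d_i$ and $d_i'$, so by convexity the average of $\eta_i^2$ is at most $y_\alpha d_i^2+(1-y_\alpha)d_i'^2$. We can therefore choose the rounding so that the first of the following bounds holds:
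\begin{gather}
\nu(\eta)\le t\nu+(1-t)\nu',\qquad\nu(\xi)\le(1-t)\nu+t\nu'+C\bar\Delta/M,\label{s1}\\
\sum_i\bar d_i|\xi_i-d_i|/M\le t(\nu+\nu')+C\bar\Delta/M.\label{s2}
\end{gather}
The others hold for any rounding, by convexity and by $\bar d_i|d_i-d_i'|\le d_i^2+d_i'^2$. The bound \eqref{s2} also holds with $d',1-t$ in place of $d,t$.

We call $(\xi,\eta,U)$ a \emph{stage}, where $U$ is the set of blocks with $y_\alpha=1$. Let $(d,d')^U$ be the pair obtained by exchanging the entries in these blocks. It differs from $(\xi,\eta)$ in a bounded number of places. In particular,
\begin{equation}
b(d)b(d')\preceq b(\xi)b(\eta). \label{bb}
\end{equation}

\begin{lemma}\label{Lex}
For all pairs in $\{1,\dots,N-1\}^N$, let $\kappa(\cP|d,d')\ge0$ be weights of total mass at most 1. Let $\tilde\pi\ge0$ be a function on $\Omega$. Suppose that for every pair in a set $\mathcal S\subset\Omega^2$ the mass is at least $1/2$ and, for every $\cP$ and every stage,
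\begin{equation}
\pi(d)\pi(d')\,\kappa(\cP|d,d')\preceq\pi(\xi)\tilde\pi(\eta)\,\kappa(\cP|(d,d')^U). \label{hyp}
\end{equation}
Then $\sum_{\mathcal S}\pi(d)\pi(d')[\varphi(d)-\varphi(d')]^2\preceq\tilde\pi(\Omega)\,\cD(\varphi)$.
\end{lemma}
\begin{proof}
Let $\nabla(\xi)$ be the sum of $[\varphi(\xi)-\varphi(\xi')]^2$ over $\xi'\sim\xi$ with $\pi(\xi')\ge\pi(\xi)$. Then $\sum\pi\nabla\le\cD$. The first replica moves from $d$ to $d'$ in at most $N^4$ steps of the relation $\sim$. Hence $[\varphi(d)-\varphi(d')]^2\preceq\max\nabla(\xi)$, the maximum being over the stages. Average over the walk, sum over $\cP$, and use \eqref{hyp} and Lemma~\ref{Lbal}(iii). Up to a factor $N^C$, the sum in the lemma is at most
\[
\sum_{\cP,U}\binom{|\cP|}{|U|}^{-1}\sum_{d,d'}\kappa(\cP|(d,d')^U)\sum_{\xi,\eta}\pi(\xi)\tilde\pi(\eta)\nabla(\xi),
\]
where $(\xi,\eta)\in\Omega^2$ differs from $(d,d')^U$ in a bounded number of places.

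For fixed $\cP$ and $U$ the exchange is a bijection, so we may sum over $(d,d')^U$ instead of $(d,d')$. The sum over $U$ then gives $|\cP|+1\le N+1$, and the sum of $\kappa$ over $\cP$ is at most 1. Each $(\xi,\eta)$ is counted at most $N^C$ times.
\end{proof}

By \emph{trivial blocks} we mean that $\kappa$ gives mass 1 to the partition into single nodes.

\subsection{Tame sequences}
We now prove that
\begin{equation}
\sum_{d,d'\in\cT}\pi(d)\pi(d')[\varphi(d)-\varphi(d')]^2\preceq\cD(\varphi). \label{TT}
\end{equation}
We use Lemma~\ref{Lex} with $\tilde\pi=\pi$, separately on three sets of pairs. For tame $d,d'$ we have $\bar x\le x_0$ and $\bar\nu\le\nu+\nu'\le M^{0.35}$, so Lemma~\ref{Lexp} applies. Since $\bar\Delta\bar\nu\le M$, \eqref{s1} gives
\begin{equation}
\tfrac14\bigl[\nu^2+\nu'^2-\nu(\xi)^2-\nu(\eta)^2\bigr]\ge\tfrac12t(1-t)(\nu-\nu')^2-C. \label{gain}
\end{equation}

\emph{First set: one of $\nu,\nu'$ is at least twice the other.} The right side of \eqref{gain} is then at least $\min(t,1-t)(\nu+\nu')^2/36-C$. By \eqref{norm}, \eqref{s2} and $\|R\|\le(\nu+\nu')/72$,
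\[
|R(\xi)+R(\eta)-R(d)-R(d')|\le\min(t,1-t)\frac{(\nu+\nu')^2}{36}+C .
\]
Here we compare $(\xi,\eta)$ with $(d,d')$ if $t\le1/2$, and with $(d',d)$ otherwise. Thus $S(d)S(d')\preceq S(\xi)S(\eta)$. With \eqref{bb}, this proves \eqref{hyp} for trivial blocks.

\emph{Second set: $\bar\nu\le s_0$}, where $s_0$ is a constant chosen below. By \eqref{lnS} all the factors $S$ lie between $N^{-C}$ and 1, so trivial blocks work again.

\emph{Third set: the remaining pairs.} Now $\bar\nu\le3\min(\nu,\nu')$, so $\bar x^2\le3\bar\nu^{-29/30}$. Also $M^{-1/10}\le\bar\nu^{-2/7}$. Lemma~\ref{Lexp} gives
\begin{equation}
\|R\|\le C\bar\nu^{5/7},\qquad\bar x^2\|R\|\le C\bar\nu^{-1/4}. \label{weak}
\end{equation}
The interaction $R$ may be large in total, but each node takes a small part in it. We absorb it into the blocks by a random-cluster representation for two replicas \cite{es}. Put
\[
J_X=2|c_X|+c_X[1_X(d)+1_X(d')]\in[0,4|c_X|].
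\]
Declare each $X$ \emph{open} independently with probability $1-e^{-J_X}$, and join all nodes touched by the same open set. For partitions with blocks of size at most 500, let $\kappa(\cP|d,d')$ be the probability that the components form $\cP$. This defines $\kappa$ whenever $\bar d$ satisfies the assumptions of Lemma~\ref{Lexp}, whatever the sums of $d$ and $d'$. For other pairs put $\kappa=0$.

A component with more than 500 nodes contains ten distinct open sets, each after the first sharing a node with an earlier one. By \eqref{weak}, the expected number of such lists is at most
\[
C\bar\nu\|R\|(\bar x^2\|R\|)^9\le C\bar\nu^{-1/4}.
\]
For large $s_0$ the mass of $\kappa$ is therefore at least $1/2$.

For any family $\mathcal F$ of sets,
\[
e^{R(d)+R(d')}\,\mathrm{Prob}(\text{exactly }\mathcal F\text{ is open})=e^{-2\sum|c_X|}\prod_{X\in\mathcal F}(e^{J_X}-1).
\]
Exchanging the replicas on a union of components of $\mathcal F$ changes neither $\bar d$ nor any $J_X$ with $X\in\mathcal F$. Hence $e^{R(d)+R(d')}\kappa(\cP|d,d')$ is invariant under $(d,d')\mapsto(d,d')^U$. Passing from $(d,d')^U$ to $(\xi,\eta)$ changes the two values of $R$ by $O(\bar x^2\|R\|)=O(1)$. Together with \eqref{lnS}, \eqref{bb} and \eqref{gain}, this gives \eqref{hyp}. The proof of \eqref{TT} is complete.

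Let $\varphi_\cT$ be the conditional mean of $\varphi$ on $\cT$. Then \eqref{TT} says that
\begin{equation}
\pi(\cT)\sum_{d\in\cT}\pi(d)[\varphi(d)-\varphi_\cT]^2\preceq\cD(\varphi). \label{T}
\end{equation}
In case (a), \eqref{fl2} with $s=N$ gives $1\preceq\pi(\cT)$. Then \eqref{fl1} gives $\Var_\pi\varphi\preceq\cD(\varphi)$, and Lemma~\ref{Lred} proves part (a) of the Theorem. The last assertion of Lemma~\ref{Lflow} proves, in the same way, the bound $\exp(C\ln^{63}N)$.

\subsection{Exceptional sequences}
It remains to treat $\cX$ in case (b). We shall find a set $\cA\subset\cT$ and a function $\tilde\pi$ such that
\begin{equation}
\pi(\cX)\le\tilde\pi(\Omega)\preceq\pi(\cA), \label{goal}
\end{equation}
and such that \eqref{hyp} holds on $\cX\times\cA$ with trivial blocks.

This suffices. Indeed, \eqref{fl2} and \eqref{goal} give $1\preceq\pi(\cT)$. Write $\varphi(d)-\varphi_\cT$ as $[\varphi(d)-\varphi(d')]+[\varphi(d')-\varphi_\cT]$, and average the square over $d'\in\cA$. Lemma~\ref{Lex} and \eqref{T} then give
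\[
\sum_{d\in\cX}\pi(d)[\varphi(d)-\varphi_\cT]^2\preceq\frac{\tilde\pi(\Omega)+\pi(\cX)}{\pi(\cA)}\,\cD(\varphi)\preceq\cD(\varphi),
\]
and \eqref{fl1} applies as before.

We use Theorem 1 of Gao and Wormald \cite{gw}. For sequences with all degrees positive and $\nu=o(M^{1/8})$, it is equivalent to
\begin{equation}
\ln S(d)=\tfrac14-W(d)+o(1),\qquad W(d)=\sum_{i<j}f(x_ix_j), \label{GW}
\end{equation}
where $f(u)=u-\ln(1+u)$. The function $f$ is increasing for $u\ge0$, and $u^2/[2(1+u)]\le f(u)\le u^2/2$.

\medskip
\noindent\emph{The case $M\le N\langle n\rangle$.} Take $\tilde\pi=b/Z$ and $\cA=\{\sum d_i^{2+\delta}\le C_2N\}$. Sequences $d'\in\cA$ have $\nu'\le C_2$ and $x'\le N^{-c}$. They are tame, and $S(d')\ge c$ by \eqref{GW}.

Choose $z\le1$ so that the distribution proportional to $p_nz^n$ has mean $M/N$. Then $z\ge c$, since $M/N\ge1+\delta$. These distributions have bounded moments of order $2+\delta$ and give mass at least $c$ to both 1 and 2, so the local limit theorem holds uniformly for them. A sum of $N$ independent such variables equals $M$ with probability at least $cN^{-1/2}$. A sum of $N-1$ of them takes any given value with probability at most $CN^{-1/2}$. Conditioning on the sum therefore increases each one-node probability by a bounded factor. By Markov's inequality, $b(\cA)\ge b(\Omega)/2$ for large $C_2$. This proves \eqref{goal}.

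For \eqref{hyp} it suffices, by \eqref{bb}, to show that $W(\xi)\le W(d)+C\ln N$. Put $W_i=\sum_{j\ne i}f(x_ix_j)$. Let $U^+$ consist of $U$ and the at most four further nodes with $\xi_i>d_i$. On $U^+$ we have $\xi_i\le d_i'$. The pairs meeting $U^+$ thus contribute to $W(\xi)$ at most
\[
\tfrac12(\nu+\nu')(t\nu'+4x'^2)\le C_3t\nu+1 .
\]
Outside $U^+$ we have $\xi_i\le d_i$. Hence
\[
W(\xi)\le W(d)-\tfrac12\sum_{i\in U}W_i+C_3t\nu+1 .
\]
If $\nu\le C_4\ln N$, we are done. Otherwise, for large $C_4$, the bound $x^2\le C_1\ln N$ gives
\[
W_i\ge x_i^2\,\frac{\nu-x^2}{2(1+x^2)}\ge2C_3x_i^2 .
\]
Since $\sum_{i\in U}x_i^2\ge t\nu-4x^2$, we get $W(\xi)\le W(d)+4C_3x^2+1$, as required.

\medskip
\noindent\emph{The case $D=M-N\langle n\rangle\ge N^{1/2+\delta}$.} Put $\ell=\ln^{40}N$ and $s=\ln^{43}N$. Take $\tilde\pi=\pi\,1\{\nu\le s\}$ and $\cA=\cT\cap\{\ell\le\nu\le s\}$. Regard $b$ as the law of independent degrees.

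If $\nu\le\ell$, the degrees above $T=2\ell M/D$ sum to at most $D/2$. Hence $\sum\min(d_i,T)\ge N\langle n\rangle+D/2$, and Bernstein's inequality gives
\[
Z\,\pi(\nu\le\ell)\le\exp[-cD^2/(N\ell)].
\]
For a lower bound let $n=\lceil D^2/(N\ell\ln^2N)\rceil$, which is $o(D)$. With probability at least $1/2$, the first $N-n$ degrees have sum within $D/2$ of $N\langle n\rangle$ and sum of squares $O(N)$. Spread the rest of $M$ evenly over the last $n$ nodes. The result has $\nu=O(\ell\ln^2N)\le s$. By \eqref{GW},
\[
Z\,\pi(\nu\le s)\ge cN^{-Cn}e^{-s^2}=\exp[-o(D^2/(N\ell))].
\]
So $\pi(\nu\le\ell)/\pi(\nu\le s)$ is smaller than any power of $1/N$. Now \eqref{fl2} gives \eqref{goal}.

For $d\in\cX$ and $d'\in\cA$ we have $\nu(\eta)\le s$ by \eqref{s1}, so $\tilde\pi(\eta)=\pi(\eta)$. By \eqref{GW}, the representation \eqref{lnS} holds for $\xi\le\bar d$ with $R=\nu^2/4-W$. Differentiating for real $0\le\xi\le\bar d$, we find
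\[
\Bigl|\frac{\partial R}{\partial\xi_i}\Bigr|
\le\frac{\bar d_i}M\Bigl[\bar x^2+\sum_j\bar x_j^2\min(1,\bar x\bar x_j)\Bigr]
\le\frac{\bar d_i}M\bigl[\bar x^2+\nu+\bar xx'\nu'\bigr].
\]
The last bracket is $o(\nu')$, because $\bar x^2=O(\ln N)$, $\nu\le\ln^{31}N$ and $x'\le\ell^{-29/60}$. Thus $R$ obeys the Lipschitz bound in \eqref{norm} with $(\nu+\nu')/72$ in place of $\|R\|$. Also $\nu'\ge2\nu$ and $\bar\Delta\bar\nu\le M$. The calculation for the first set in Sec.~5.3 uses nothing else, and it proves \eqref{hyp}. This completes the proof of the Theorem.

\section{Related results by other people}
The static properties of the ensemble were studied heuristically by Dorogovtsev \emph{et al.} \cite{dmps}. They revised the cut-off estimate of ref.~\cite{bk} and found a core of many hubs in the condensed phase. The cut-off was investigated numerically in ref.~\cite{wbj}. Our proof does not require the position of the cut-off to be known.

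De Panafieu and Ramos \cite{pr} generate graphs with degree constraints by drawing possibly degenerate graphs and rejecting the degenerate ones. This is efficient when $S$ is typically not small. For $2<\beta<3$ and $M\approx N\langle n\rangle$, however, $\nu$ is expected to grow like a power of $N$, and \eqref{lnS} then makes $S$ smaller than any power of $1/N$.

For fixed degrees, polynomial mixing of switches was proved under various restrictions, for example in ref.~\cite{gs}, and finally for all sequences in ref.~\cite{sw}, which we have used. Chains that also rewire single links were shown to mix rapidly for uniform graphs with near-regular degree intervals \cite{ak} and with thin, weakly stable ones \cite{emm}. In both cases each degree is confined to a narrow range. Here every degree may take any value from 1 to $N-1$.

Without the factor $S$, the degrees perform a dynamics similar to a mean-field zero-range process. Sharp mixing times are known for such processes when the rates are bounded and non-decreasing \cite{hs}, a condition that excludes decaying power-law weights. Finally, rapid mixing from every initial graph is not automatic for degree-dependent weights. In the dense two-star model with a fixed number of links, one anomalous node can make the mixing time exponential \cite{flw}.

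\section{Concluding remarks}
The Theorem concerns the worst initial graph and the full law of the network. It also applies to the version of the algorithm that samples links \cite{bck,bk}, since Lemma~\ref{Lred} uses only reversibility and polynomial lower bounds on the move and holding probabilities.

Two questions remain open. The exponent $C$ produced by the proof is large, and we have not determined the true dynamical exponent. Also, for $\beta>3$ and $0<M-N\langle n\rangle<N^{1/2+\delta}$ we have only a quasi-polynomial bound. The value $\beta=3$ enters through \eqref{in2}: creating a hub of degree $\sqrt N$ costs at most a constant factor when $\beta\le3$, and a power of $N$ when $\beta>3$. Whether this cost produces a real barrier in that window is not settled here.

\end{document}
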